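\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Stability and infinitesimal stability of Lie groupoid morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Mather's stability theorem for maps of differentiable stacks. For a morphism whose domain is a proper Lie groupoid with compact orbit space, stability, stability under deformations and infinitesimal stability are equivalent. The codomain may be a proper Lie groupoid, with all its automorphisms allowed, or an arbitrary Lie groupoid with a symmetry algebra of finite type. In the first case a morphism is stable exactly when the second cohomology of its complex of simultaneous deformations vanishes. We also show that the Thom--Mather density theorem does not extend to stacks: there is a nonempty open set of maps between two three-dimensional orbifolds none of which is topologically stable.
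\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A deformation theory comes with three notions of rigidity. A structure is \emph{infinitesimally stable} if a certain cohomology group vanishes, \emph{stable under deformations} if every smooth path through it is trivial, and \emph{stable} if all nearby structures are equivalent to it. The last notion is the geometric one, and the first is the one that can be computed. For smooth maps with compact domain the three are equivalent. This is Mather's stability theorem \cite{MaII}, \cite{MaV}. It was extended to maps equivariant under a compact Lie group by Po\'enaru \cite{Po} and Bierstone \cite{Bi}, and Damon \cite{Da} developed the theory of germs for a large class of equivalence relations.

The deformation theory of Lie groupoids is due to Crainic, Mestre and Struchiner \cite{CMS}, and that of their morphisms to C\'ardenas \cite{Ca}. He studies the cohomology $H^*_{def}(\Phi)$ of a morphism $\Phi:\H\to\G$, introduces a cohomology $H^*_{def}(\H,\Phi,\G)$ for simultaneous deformations of $\Phi$, $\H$ and $\G$, and extends to groupoids the Thom--Levine theorem, which is the first step towards Mather's theorem. His criteria for triviality impose a condition at every time of a deformation, and he leaves open the passage from paths of morphisms to nearby morphisms. In this paper we prove the full stability theorem.

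Let $\H\tto N$ be proper, with compact orbit space. We compare morphisms $\H\to\G$ up to gauge maps, automorphisms of the stack $[N/\H]$, and a group of \emph{allowed} automorphisms of the codomain, whose infinitesimal counterpart is a space $\fa$ of multiplicative vector fields. We treat two situations.
\begin{itemize}
\item[(P)] $\G$ is proper, all automorphisms of its stack are allowed, and $\fa$ consists of all multiplicative vector fields.
\item[(F)] $\G$ is any Lie groupoid, $\fa$ is a symmetry algebra of finite type (Definition \ref{def:finite}), and the allowed automorphisms are generated by its flows.
\end{itemize}
In (F) one may always take $\fa=0$, which gives the equivalence up to automorphisms of $\H$ considered in \cite{Ca}. One may also take the leaf space of a Riemannian foliation of a compact manifold, with all its transverse vector fields. The precise notions of stability are given in Section \ref{sec:background}. For a finite set $S$ of orbits of $\H$, let $I_S$ be the ideal of invariant functions vanishing on $S$.

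\begin{theorem}\label{thm:main}
Let $\H$ be a proper Lie groupoid with compact orbit space. In both situations \textup{(P)} and \textup{(F)}, the following conditions on a morphism $\Phi:\H\to\G$ are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\Phi$ is stable.
\item Every deformation of $\Phi$ is trivial up to automorphisms.
\item $\Phi$ is infinitesimally stable: $H^1_{def}(\Phi)=\Phi_*H^1_{def}(\H)+\Phi^*\fa$.
\item For every finite set $S$ of orbits and every $k\geq1$,
\[H^1_{def}(\Phi)=\Phi_*H^1_{def}(\H)+\Phi^*\fa+I_S^k\,H^1_{def}(\Phi).\]
\end{enumerate}
In situation \textup{(P)} they are also equivalent to $H^2_{def}(\H,\Phi,\G)=0$.
\end{theorem}

For manifolds, situation (P) is Mather's theorem. A map between two quotients of manifolds by compact Lie groups can be rewritten as an equivariant map, and for such maps (P) is essentially the theorem of Po\'enaru and Bierstone. These are the closest earlier results that we know. Theorem \ref{thm:main} needs no compact group on either side. The domain need not be a global quotient; a bundle of tori with monodromy of infinite order is not one. In (F) the codomain may have noncompact isotropy groups and a non-Hausdorff orbit space, and need not be linearizable.

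In Section \ref{sec:finite} we show that $H^1_{def}(\Phi)$ is finitely generated over the invariant functions, whatever the codomain. In Section \ref{sec:existence} we show that deformations are unobstructed, and that a convergent sequence of morphisms has a subsequence lying on a deformation. This provides the passage from paths to nearby morphisms. In Section \ref{sec:triviality} we use the preparation theorem to verify the hypothesis of C\'ardenas' triviality criterion. In Section \ref{sec:stability} we prove that stable morphisms are infinitesimally stable. Here we replace jet transversality by a form of Sard's theorem for singular sets, so that no normal form for $\G$ is needed in (F). Section \ref{sec:examples} treats simultaneous deformations and Morse Lie groupoid morphisms, and shows that hypotheses on both groupoids are needed.

The second main theorem of the classical theory, due to Thom and Mather, says that topologically stable maps with compact domain are dense \cite{GWPL}. In Section \ref{sec:density} we show that it fails for stacks. It already fails for isotropy of order two, and in dimensions where even the stable maps between manifolds are dense \cite{MaVI}.

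\begin{theorem}\label{thm:density}
Let $\Z_2$ act on $S^3$ by the half-turn about a great circle, and on $\R^3$ by $\pm1$. There is a nonempty open set of morphisms $\Z_2\ltimes S^3\to\Z_2\ltimes\R^3$ none of which is topologically stable, even if arbitrary homeomorphisms of the two orbit spaces are allowed.
\end{theorem}

That blow-ups create topological moduli goes back to Thom \cite{Th} and Nakai \cite{Na}. Our proof combines this idea with the rigidity of webs (compare \cite{DJ}) and an invariant of the type found by Palis \cite{Pa}. Generic equivariant maps were studied in \cite{Bi} and \cite{Wa}. We do not know whether that literature already contains a counterexample for equivariant homeomorphisms.

\section{Background: Proper groupoids and deformation cohomology}\label{sec:background}

All manifolds, including manifolds of arrows, are Hausdorff and second countable. We write $\H\tto N$ and $\G\tto M$ for Lie groupoids, $\phi:N\to M$ for the base map of a morphism $\Phi$, $A$ for the Lie algebroid of $\G$, $\rho$ for anchors, and $\bar m(g,h)=gh^{-1}$. A \emph{gauge map} $\tau:N\to\G$ with $s\circ\tau=\phi$ acts by
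\[(\tau\cdot\Phi)(h)=\tau(t(h))\,\Phi(h)\,\tau(s(h))^{-1},\]
and we call $\Phi$ and $\tau\cdot\Phi$ \emph{isomorphic}. \emph{Generalized maps} are obtained from isomorphism classes of morphisms by inverting the Morita maps. A \emph{stack automorphism} of $\H$ is an invertible generalized map from $\H$ to itself.

An open set $U\subset N$ is \emph{full} if it meets every orbit. Then $\H|_U\to\H$ is a Morita map, so a morphism $\H|_U\to\G$ defines a generalized map from $\H$ to $\G$.

\subsection{Proper groupoids}
Let $\H$ be proper. We use the following standard facts \cite{Zu}, \cite{CS}, \cite{CM}. The orbit space is locally compact and Hausdorff, and invariant smooth functions provide partitions of unity on it. Each $x\in N$ lies on a \emph{slice} $V$. This is a submanifold, identified with a ball in an orthogonal representation of the compact isotropy group $K$, such that $x$ is the origin, $\H|_V\cong K\ltimes V$, and $K\ltimes V\to\H$ is a Morita map onto the restriction of $\H$ to an open saturated set.

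There are left invariant probability measures $dh=c(s(h))\,d\mu^x(h)$ on the fibres $t^{-1}(x)$, where $\mu$ is a smooth Haar system and $c\geq0$ is a cut-off function. We call $\H$ \emph{cocompact} if it is proper and $N/\H$ is compact. In that case every full open set $U$ contains a full open set with compact closure in $U$, and $c$ can be chosen in $C_c^\infty(U)$.

Let $V$ and $\nu$ be representations of $K$. Let $\sigma=(\sigma_a)$ be homogeneous generators, of positive degree, of the invariant polynomials on $V$. Let $e_j$ be finitely many homogeneous generators of the module of equivariant polynomial maps $V\to\nu$. By theorems of Schwarz \cite{Sc} and Malgrange (see \cite{Po}), every smooth invariant function on $V$ is a smooth function of $\sigma$, and the $e_j$ generate $C^\infty(V,\nu)^K$ over $C^\infty(V)^K$.

\subsection{Deformation cohomology}
A $1$-cochain $X\in C^1_{def}(\Phi)$ is a section of $\Phi^*T\G$ such that $ds\,X(h)=X_0(s(h))$ for some $X_0\in\Gamma(\phi^*TM)$, which we call its \emph{base field}. It is a cocycle if $X(g)=d\bar m(X(gh),X(h))$. The coboundary of $\alpha\in\Gamma(\phi^*A)$ is
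\[\delta\alpha(h)=r_{\Phi(h)}\alpha(t(h))+l_{\Phi(h)}\,di\,\alpha(s(h)),\]
and its base field is $\rho\alpha$. The cocycles of the identity morphism are the multiplicative vector fields. We abbreviate
\[\Theta(\Phi)=H^1_{def}(\Phi),\qquad\Theta(\H)=H^1_{def}(\mathrm{id}_\H).\]
These are modules over the invariant functions on $N$. We have maps $\Phi_*Y=d\Phi\circ Y$ and $\Phi^*Z=Z\circ\Phi$, and we often denote a cocycle and its class by the same letter. We will use three facts.

\begin{enumerate}[(D1)]
\item Composition with a Morita map, on either side, induces an isomorphism on $\Theta$ by pull-back or push-forward, and so does a gauge map (\cite[Sections 4 and 12]{Ca}, \cite{dHO}). The last isomorphism conjugates a cocycle $X$, in the groupoid $T\G$, by any lift $\dot\tau$ of $\tau$ with $ds\,\dot\tau=X_0$. The choices $\dot\tau=d\tau\circ Y_0$ and $\dot\tau=Z\circ\tau$ show that it respects $\Phi_*$ and $\Phi^*$. Thus the diagram $\Theta(\H)\to\Theta(\Phi)\leftarrow\Theta(\G)$, with its module structures, depends only on the map of stacks.
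\item If $\partial_\e\Phi_\e=\delta\alpha_\e$ for a smooth family $\alpha_\e$, then $\Phi_\e=\tau_\e\cdot\Phi_0$ for small $\e$, where $\tau_\e$ is a smooth family of gauge maps starting at the units. This applies to every deformation if $\H$ is proper and $\G$ is transitive \cite[Theorems 1.3 and 1.1]{Ca}.
\item A proper groupoid has $H^2_{def}=0$. The flow of a time-dependent multiplicative vector field on it is defined at an arrow whenever the base flow is defined at its source and target, and is a morphism where defined \cite{CMS}.
\end{enumerate}

The complex of the triple $(\H,\Phi,\G)$ is a mapping cone \cite[Section 11]{Ca}, so there is an exact sequence
\[\Theta(\H)\oplus\Theta(\G)\to\Theta(\Phi)\to H^2_{def}(\H,\Phi,\G)\to H^2_{def}(\H)\oplus H^2_{def}(\G).\]
By (D3), in situation (P) condition (iii) is equivalent to $H^2_{def}(\H,\Phi,\G)=0$.

\subsection{Notions of stability}
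\begin{definition}\label{def:finite}
Let $\pi:M\to\R^q$ be a smooth invariant map and let $Z_1,\dots,Z_n$ be multiplicative vector fields on $\G$. The space
\[\fa=\Big\{\sum_i(b_i\circ\pi)Z_i\ :\ b_i\in C^\infty(\R^q)\Big\}\]
is a \textbf{symmetry algebra of finite type} if all time-dependent fields $\sum b_i(\pi,\e)Z_i$ are complete, and the group $\exp\fa$ of Lie groupoid automorphisms generated by their flows maps $\fa$ into $\fa+\delta\Gamma(A)$.
\end{definition}

\begin{examples}\ 
\begin{enumerate}
\item For any $\G$ one can take $\fa=0$, or the Lie algebra of a Lie group acting on $\G$ by automorphisms, with $q=0$.
\item For the unit groupoid of a compact manifold one can take any singular foliation, with $\pi$ an embedding. Invariance under $\exp\fa$ is the usual invariance of a singular foliation under its own flows \cite{AS}.
\item Let $\G$ be the holonomy groupoid of a Riemannian foliation of codimension $p$ on a compact connected manifold. Multiplicative vector fields are the lifts of foliated vector fields, so they are complete, and $\Theta(\G)$ is the space of transverse fields. Let $W$ be Molino's basic manifold \cite{Mo}, a compact $O(p)$-manifold. The basic functions and the transverse fields identify with $C^\infty(W)^{O(p)}$ and $C^\infty(W,\R^p)^{O(p)}$. Embedding $W$ in a representation and using the theorems of Schwarz and Malgrange, we find $\pi$ and $Z_i$ such that $\fa\to\Theta(\G)$ is onto. Invariance under $\exp\fa$ is then automatic.
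\end{enumerate}
\end{examples}

From now on the allowed automorphisms of $\G$ are all stack automorphisms in (P), and the elements of $\exp\fa$ in (F).

\begin{definition}
Let $\H$ be cocompact. Generalized maps $\Phi$ and $\Psi$ from $\H$ to $\G$ are \textbf{equivalent} if $\Psi\circ a=b\circ\Phi$ for a stack automorphism $a$ of $\H$ and an allowed automorphism $b$. A morphism $\Phi$ is \textbf{stable} if, for some relatively compact full open set $U$, all morphisms $\H|_U\to\G$ near $\Phi|_U$ in the compact-open $C^\infty$ topology are equivalent to $\Phi$.
\end{definition}

We restrict to $U$ because a nearby map of stacks need not be represented by a morphism defined on all of $\H$. The proof will show that the choice of $U$ is irrelevant. If $N$ is compact one can take $U=N$.

\begin{definition}
A \textbf{deformation} of $\Phi$ is a smooth family of morphisms $\Phi_\e:\H|_U\to\G$, with $U$ full and $\Phi_0=\Phi|_U$. It is \textbf{trivial up to automorphisms} if, for small $\e$,
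\begin{equation}\label{eq:trivial}
\Phi_\e\circ F_\e=E_\e\circ(\tau_\e\cdot\Phi|_{U'}).
\end{equation}
Here $U'\subset U$ and $O\supset\phi(U')$ are full open sets, $F_\e:\H|_{U'}\to\H|_U$ and $E_\e:\G|_O\to\G$ are smooth families of Morita maps starting at the inclusions, and $\tau_\e:U'\to\G|_O$ is a smooth family of gauge maps starting at the units. In (F) we require $O=M$ and $E_\e\in\exp\fa$.
\end{definition}

Equation \eqref{eq:trivial} implies that $\Phi_\e$ is equivalent to $\Phi$.

\section{Finiteness properties of the deformation cohomology}\label{sec:finite}

In this section $\H$ is proper and $\G$ is arbitrary. For a $1$-cochain $X$ put
\[PX(g)=\int_{t^{-1}(s(g))}d\bar m(X(gh),X(h))\,dh .\]
This is the averaging that underlies the vanishing theorem of \cite{CMS}.

\begin{lemma}\label{lem:P}
The operator $P$ is linear over invariant functions and is a projection onto the cocycles. The base field of $PX$ is $x\mapsto\int_{t^{-1}(x)}dt\,X(h)\,dh$. If $X_0=0$, then $PX$ is a coboundary.
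\end{lemma}

\begin{proof}
Let $D(g,h)$ be the integrand. Then $ds\,D(g,h)=dt\,X(h)$, which gives the base field. Cancellation in the groupoid $T\G$ gives
\[d\bar m(D(gh,h'),D(h,h'))=D(g,hh').\]
Integrate over $h'$. Since $d\bar m$ is linear and the measures are left invariant, $PX$ is a cocycle. Clearly $P$ fixes cocycles. If $X_0=0$, write $X(h)=r_{\Phi(h)}a(h)$ with $a(h)\in A_{\phi(t(h))}$. Then $D(g,h)=r_{\Phi(g)}a(gh)+l_{\Phi(g)}\,di\,a(h)$, so $PX=\delta\alpha$ for $\alpha(x)=\int_{t^{-1}(x)}a(h)\,dh$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $V$ be a ball in an orthogonal representation of a compact Lie group $K$, and let $\Phi:K\ltimes V\to\G$ be a morphism. Let $K$ act on $\nu=T_{\phi(0)}M/\operatorname{im}\rho$ through $\Phi$ and the normal representation.
\begin{enumerate}[\upshape(a)]
\item After shrinking $V$, there is a surjective $C^\infty(V)^K$-linear map $\Lambda:C^\infty(V,\nu)^K\to\Theta(\Phi)$.
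\item For each $k$ there is $l\geq1$, depending only on $k$ and the representations $V$ and $\nu$, with the following property. If the base field of a cocycle has zero $l$-jet at $0$, then near $0$ its class lies in $I_{\{0\}}^k\Theta(\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the morphism $K\ltimes(V\times\nu)\to\G$, $(\kappa,v,w)\mapsto\Phi(\kappa,v)$. Using a splitting of $ds$, choose a cochain $Y$ for it which is linear in $w$ and such that $Y_0(0,w)$ represents $w\in\nu$. Then $L=PY$ is a cocycle, linear in $w$. By the definition of the normal representation, $dt\,Y(\kappa,0,\kappa^{-1}w)$ represents $w$. Hence so does $L_0(0,w)$, by Lemma \ref{lem:P}. After shrinking $V$, the bundle map
\[L_0+\rho:(V\times\nu)\oplus\phi^*A\longrightarrow\phi^*TM\]
is therefore onto. Fix a smooth right inverse.

For a smooth map $w:V\to\nu$ define the cochain $\Lambda w(\kappa,v)=L(\kappa,v,w(v))$. It is a cocycle if $w$ is equivariant. In general the cocycle identity for $L$ gives
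\[P\Lambda w=\Lambda\bar w,\qquad\bar w(v)=\int_K\kappa\,w(\kappa^{-1}v)\,d\kappa .\]
Given a cocycle $X$, use the right inverse to write $X_0(v)=L_0(v,w(v))+\rho\alpha(v)$. The cochain $X-\Lambda w-\delta\alpha$ has zero base field. Applying $P$ shows that $X-\Lambda\bar w$ is a coboundary.

(b) If $X_0$ has zero $l$-jet, then so have $w$ and $\bar w$. Near $0$ write $\bar w=\sum a_j(\sigma)e_j$, with $\sigma$ and $e_j$ as in Section \ref{sec:background}. Taylor's formula for the $a_j$ gives
\[\bar w=w_1+\sum_{|\beta|=k}\sum_j\sigma^\beta b_{\beta j}e_j .\]
Here the $b_{\beta j}$ are invariant, and $w_1$ is a polynomial whose degree is bounded in terms of $k$ and the degrees of the generators. Let $l$ exceed this bound. Taking Taylor polynomials of degree $l$ gives $w_1=-\sum\sigma^\beta b'_{\beta j}e_j$, where each $b'_{\beta j}$ is zero or a Taylor polynomial of $b_{\beta j}$, and so is invariant. Thus $\bar w\in I_{\{0\}}^kC^\infty(V,\nu)^K$ near $0$.
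\end{proof}

\begin{proposition}\label{prop:finite}
Let $\Phi:\H\to\G$ be a morphism and let $C\subset N/\H$ be compact. There are a smooth invariant map $\sigma:N\to\R^m$ and finitely many cocycles $X_j$, supported over a compact subset of $N/\H$, such that:
\begin{enumerate}[\upshape(a)]
\item for every $d\geq0$, each invariant function on $N\times\R^d$ agrees near $C\times\R^d$ with a smooth function of $(\sigma,z)$, where $z\in\R^d$;
\item each class in $\Theta(\Phi)$ agrees near $C$ with some $\sum a_j(\sigma)X_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cover $C$ by the saturations $O_i$ of finitely many slices for which Lemma \ref{lem:local}(a) holds. Choose invariant functions $\chi_i$, compactly supported in $O_i/\H$, such that the interiors of the sets $\{\chi_i=1\}$ cover $C$. Choose invariant functions $\lambda_i$ supported in these interiors, with sum $1$ near $C$. Regard the generating invariant polynomials $\sigma^i$ of the $i$-th slice as functions on $O_i$, and let $\sigma=(\chi_i,\chi_i\sigma^i)_i$.

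Let $f$ be invariant on $N\times\R^d$. By Schwarz's theorem, $\lambda_if=b(\sigma^i,z)$ on $O_i\times\R^d$. Take $\beta\in C^\infty(\R)$ with $\beta(1)=1$ and $\beta=0$ on $(-\infty,\frac12]$. Then $\lambda_if=\beta(\chi_i)\,b(\chi_i\sigma^i/\chi_i,z)$ everywhere, and this is a smooth function of $(\sigma,z)$. This proves (a).

By (D1), the classes $\Lambda e_j$ on the $i$-th slice are represented by cocycles on $\H|_{O_i}$. Multiply these by $\chi_i$ and extend them by zero. For $\xi\in\Theta(\Phi)$, Lemma \ref{lem:local}(a) shows that $\lambda_i\xi=\chi_i^2\lambda_i\xi$ is a combination of the resulting cocycles with invariant coefficients. Sum over $i$ and use (a).
\end{proof}

Now let $\H$ be cocompact and take $C=N/\H$. Then $\sigma$ identifies $N/\H$ with the compact set $\sigma(N)$, because invariant functions separate orbits. Let $\Phi_z$ be a smooth family of morphisms, with $z$ in a ball $B\subset\R^d$ about $0$. It is a morphism $\tilde\Phi:\H\times B\to\G$. Let $\tilde\Theta$ be the direct limit of $\Theta(\tilde\Phi)$ as $B$ shrinks to $0$. It is a module over the ring $\E$ of germs of smooth functions on $\R^m\times\R^d$ along $\sigma(N)\times\{0\}$.

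\begin{lemma}\label{lem:base}
Each restriction map $\Theta(\tilde\Phi)\to\Theta(\Phi_z)$ is onto. The $\E$-module $\tilde\Theta$ is finitely generated, and $\tilde\Theta/(z_1,\dots,z_d)\tilde\Theta=\Theta(\Phi_0)$.
\end{lemma}

\begin{proof}
Finite generation follows from Proposition \ref{prop:finite}, with (b) applied to $\tilde\Phi$ and (a) to $\Phi_0$. A splitting of $ds$ identifies the cochains of $\tilde\Phi$ with $\Gamma(\tilde\phi^*TM)\oplus\Gamma(\tilde\Phi^*\ker ds)$. So a cocycle of $\Phi_z$ extends to a cochain of $\tilde\Phi$, and applying $P$ makes the extension a cocycle. Suppose that a cocycle $\tilde X$ restricts to $\delta\alpha$ at $z=0$. After extending $\alpha$ and subtracting its coboundary, we may assume that $\tilde X$ vanishes at $z=0$. By Hadamard's lemma $\tilde X=\sum z_iY_i$ for some cochains $Y_i$, and then $\tilde X=\sum z_iPY_i$.
\end{proof}

\section{Existence of deformations}\label{sec:existence}

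We construct morphisms by iterated averaging. The method is that of Grove, Karcher and Ruh \cite{GKR}, which Zung \cite{Zu} adapted to morphisms from a groupoid to a compact group. Let $\H$ be cocompact, let $\Phi:\H\to\G$ be a morphism to any Lie groupoid, and let $U$ be a relatively compact full open set. Take the cut-off function $c$ in $C_c^\infty(U)$.

Choose $s$-related sprays on $\G$ and $M$; they exist by a partition of unity argument in submersion charts. Their exponential maps satisfy $s\circ\exp=\exp\circ\,ds$. Fix Riemannian metrics, and write $|u|$ for the supremum norm of a cochain $u$ over the relatively compact set $\H|_U$. For composable $g,h\in\H|_U$ put
\[q_{g,h}(a,b)=\exp_{\Phi(g)}^{-1}\big(\exp(a)\exp(b)^{-1}\big).\]
This is defined on a ball in the vector space of pairs $(a,b)\in T_{\Phi(gh)}\G\oplus T_{\Phi(h)}\G$ with $ds\,a=ds\,b$. By relative compactness the radius can be chosen uniformly, with all derivatives of $q$ bounded. For a small cochain $u$ put
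\[D_u(g,h)=q_{g,h}(u(gh),u(h)),\qquad\Delta(u)=\sup_{g,h\in\H|_U}|D_u(g,h)-u(g)|.\]
Then $\Delta(u)=O(|u|)$, and $\Delta(u)=0$ exactly when $\exp u$ is a morphism on $\H|_U$.

\begin{proposition}\label{prop:average}
To each $u\in C^1_{def}(\Phi)$ with $|u|$ small enough one can assign $Ru\in C^1_{def}(\Phi|_U)$ so that $\exp Ru$ is a morphism, $|Ru-u|\leq2\Delta(u)$, and $R$ takes smooth families to smooth families.
\end{proposition}

\begin{proof}
Put $\Av u(g)=\int D_u(g,h)\,dh$. The vector $ds\,D_u(g,h)=\exp^{-1}_{\phi(t(h))}(t(\exp u(h)))$ does not depend on $g$, so $\Av u$ is a cochain on $\H|_U$. It depends only on the restriction of $u$ to $\H|_U$, and $|\Av u-u|\leq\Delta(u)$. Cancellation in $\G$ gives
\[q_{g,h}\big(D_u(gh,h'),D_u(h,h')\big)=D_u(g,hh').\]
Integrate over $h'$. The right side gives $\Av u(g)$. The argument of $q_{g,h}$ has mean $(\Av u(gh),\Av u(h))$, and each of its components is within $2\Delta(u)$ of its mean. Expand $q_{g,h}$ at the mean. The linear term integrates to zero, so
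\[\Delta(\Av u)\leq C\Delta(u)^2 .\]
If $|u|$ is small, then $C\Delta(u)\leq\frac12$, all the iterates $u_n=\Av^nu$ are defined, and
\begin{equation}\label{eq:fast}
|u_{n+1}-u_n|\leq\Delta(u_n)\leq C^{-1}(C\Delta(u))^{2^n}.
\end{equation}
They converge uniformly to a limit $Ru$ with $\Delta(Ru)=0$ and $|Ru-u|\leq2\Delta(u)$.

Let $u$ depend smoothly on parameters in a compact box. Let $\|u\|_j$ be the supremum, over $\H|_U$ and the box, of all derivatives of order at most $j$. It is finite because $u$ is defined on $\H$. The operator $\Av$ is a fibre integral along the first projection $\H^{(2)}\to\H$, and is differentiated by lifting vector fields along that projection. The chain rule gives
\[\|u_{n+1}\|_j\leq C_j\big(\|u_n\|_j+(1+\|u_n\|_{j-1})^j\big),\qquad j\geq1 .\]
By induction on $j$, the norms $\|u_n\|_j$ grow at most exponentially in $n$. On a compact subset of the interior, the $C^j$ norm of $w=u_{n+1}-u_n$ is at most a constant times $\|w\|_0^{1/2}\|w\|_{2j}^{1/2}$. By \eqref{eq:fast} these bounds are summable. So $Ru$ is smooth jointly with the parameters.
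\end{proof}

\begin{corollary}\label{cor:curves}\
\begin{enumerate}[\upshape(a)]
\item Given cocycles $X_1,\dots,X_d$ of $\Phi$, there is a smooth family of morphisms $\Phi_z:\H|_U\to\G$ with $\Phi_0=\Phi|_U$ and $\partial_{z_i}\Phi_z|_{z=0}=X_i$.
\item Let $\Psi_n:\H\to\G$ be morphisms converging to $\Phi$ in the compact-open $C^\infty$ topology. After passing to a subsequence, there is a deformation $\Phi_\e:\H|_U\to\G$ of $\Phi$ with $\Phi_{1/n}=\Psi_n|_U$ for large $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) For $u_z=\sum z_iX_i$ the cocycle identity gives $\Delta(u_z)=O(|z|^2)$. Take $\Phi_z=\exp Ru_z$.

(b) Choose a relatively compact open set $U_1\supset\overline U$. For large $n$ we have $\Psi_n=\exp u_n$ on $\H|_{U_1}$, where the $u_n$ are cochains tending to $0$. We now argue as in the special curve lemma of \cite{KM}. Pass to a subsequence such that $n^ju_n\to0$ for every $j$. Choose bump functions $\beta_n$ with disjoint supports shrinking to $0$, with $\beta_n(1/n)=1$, and with each derivative growing polynomially in $n$. Then $u(\e)=\sum\beta_n(\e)u_n$ is a smooth family with $u(0)=0$. Apply the proposition to $\H|_{U_1}$ and put $\Phi_\e=\exp Ru(\e)$. Since $\Delta(u_n)=0$, we have $Ru_n=u_n$.
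\end{proof}

\section{Triviality of deformations}\label{sec:triviality}

Write $\E_x$ for the ring of smooth germs at a point $x$, and $\fm_S$ for the ideal of functions vanishing on a finite set $S$. Malgrange's preparation theorem \cite[Chapter IV, \S3]{GG} says the following. If $\Pi$ is a smooth germ with $\Pi(x)=y$, and $Q$ is a finitely generated $\E_x$-module with $Q/\Pi^*(\fm_y)Q$ finite dimensional, then $Q$ is finitely generated over $\E_y$. We need a global form, whose proof follows Mather \cite{MaV}.

\begin{lemma}\label{lem:prep}
Let $\E$ be the ring of smooth germs along a compact subset $C$ of a Euclidean space, and let $\Pi$ be a smooth map from that space to $\R^p$. Let $Q$ be a finitely generated $\E$-module and let $\zeta_1,\dots,\zeta_n\in Q$. Suppose that
\[Q=\sum\R\zeta_i+\Pi^*(\fm_y)Q+\fm_S^{n+1}Q\]
for all $y$ and all finite $S\subset C\cap\Pi^{-1}(y)$. Then $Q=\sum\Pi^*C^\infty(\R^p)\,\zeta_i$.
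\end{lemma}

\begin{proof}
For $x\in C$ let $Q_x=Q\otimes_\E\E_x$. An element that vanishes in $Q_x$ is killed by a function equal to $1$ near $x$, so it vanishes in $Q_{x'}$ for $x'$ near $x$. An element that vanishes in every $Q_x$ is zero, by a partition of unity. For finite $S$ the map $Q\to\bigoplus_{x\in S}Q_x$ is onto.

Fix $y$. If $Q_x\neq0$, then $Q_x/\fm_xQ_x\neq0$ by Nakayama's lemma. The hypothesis thus implies that the set $S$ of points $x\in C\cap\Pi^{-1}(y)$ with $Q_x\neq0$ has at most $n$ elements. Let $Q'=\bigoplus_{x\in S}Q_x/\Pi^*(\fm_y)Q_x$. Since $\dim Q'/\fm_S^{n+1}Q'\leq n$, we have $\fm_S^jQ'=\fm_S^{j+1}Q'$ for some $j\leq n$. This module is zero by Nakayama's lemma, so the $\zeta_i$ span $Q'$. By the preparation theorem and Nakayama's lemma, they generate $\bigoplus_{x\in S}Q_x$ over $\E_y$.

Let $\xi\in Q$. We have found functions $b_i^y$ such that $\xi-\sum\Pi^*(b_i^y)\zeta_i$ vanishes in $Q_x$ for all $x\in C\cap\Pi^{-1}(y)$. As $C$ is compact, the same holds for all $x\in C$ over a neighbourhood of $y$. Patch the $b_i^y$ with a finite partition of unity near $\Pi(C)$. The resulting functions $b_i$ satisfy $\xi=\sum\Pi^*(b_i)\zeta_i$ in every $Q_x$, hence in $Q$.
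\end{proof}

\begin{theorem}\label{thm:trivial}
In Theorem \ref{thm:main}, condition \textup{(iv)} implies \textup{(iii)} and \textup{(ii)}.
\end{theorem}

\begin{proof}
Let $\Phi_z$ be a deformation with $d$ parameters, where $d=0$ or $d=1$. By (D1) we may replace $\H$ by $\H|_U$, and so assume that it is defined on $\H$. Let $\sigma$, $\E$ and $\tilde\Theta$ be as in Lemma \ref{lem:base}, and let $Y_j$ be finitely many multiplicative vector fields generating $\Theta(\H)$.

In (F), let $\pi$ and $Z_1,\dots,Z_n$ be the data defining $\fa$. In (P), obtain them from Proposition \ref{prop:finite}, applied to $\mathrm{id}_\G$ and the compact image of $N$ in $M/\G$. In both cases $\Phi^*\fa$ consists of the classes $\sum b_i(\pi\circ\phi)\Phi^*Z_i$. Put
\[Q=\tilde\Theta\Big/\sum_j\E\,\tilde\Phi_*Y_j,\qquad\zeta_i=\tilde\Phi^*Z_i .\]
For small $z$ write $\pi\circ\phi_z=p(\sigma,z)$, and let $\Pi(u,z)=(p(u,z),z)$.

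By Lemma \ref{lem:base}, $Q$ is finitely generated and $Q/(z)Q=\Theta(\Phi)/\Phi_*\Theta(\H)$. Let $y=(y',0)$. The ideal generated by $\Pi^*(\fm_y)$ contains $z$, and modulo this ideal $b_i\circ p$ is the constant $b_i(y')$. Moreover every element of $I_S$ is the pull-back by $\sigma$ of a function vanishing on $\sigma(S)$. So (iv), with $k=n+1$, gives the hypothesis of Lemma \ref{lem:prep}. For $d=0$ its conclusion is (iii).

For $d=1$ write $z=\e$, and apply the conclusion to the cocycle $\partial_\e\Phi_\e$. For small $\e$ we get
\begin{equation}\label{eq:TL}
\partial_\e\Phi_\e=(\Phi_\e)_*Y_\e+\Phi_\e^*Z_\e+\delta\alpha_\e,
\end{equation}
where $Y_\e=\sum a_j(\sigma,\e)Y_j$, $Z_\e=\sum b_i(\pi,\e)Z_i$, and $\alpha_\e$ is a smooth family. The rest is the Moser argument of \cite{Ca}, with some care about domains. Let $F_\e$ and $E_\e$ be the flows of $-Y_\e$ and $Z_\e$.

Choose a relatively compact full open set $U'$. By (D3), for small $\e$ the flow $F_\e$ is an isomorphism of $\H|_{U'}$ onto the restriction of $\H$ to an open set. This set is full, since it contains a fixed compact subset of $U'$ meeting all orbits. So $F_\e$ is a Morita map. In (F), put $O=M$. In (P), the fields $Z_\e$ vanish outside a closed saturated set $D$ with $D/\G$ compact. Let $O$ be the union of $M\setminus D$ and a relatively compact open set that contains $\phi(\overline{U'})$ and meets all orbits in $D$. The same argument shows that $E_\e:\G|_O\to\G$ is a Morita map for small $\e$.

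By compactness of $\overline{U'}$, the morphisms $\Psi_\e=E_\e^{-1}\circ\Phi_\e\circ F_\e:\H|_{U'}\to\G|_O$ are defined for small $\e$. By \eqref{eq:TL},
\[\partial_\e\Psi_\e=(E_\e^{-1})_*F_\e^*\big(\partial_\e\Phi_\e-(\Phi_\e)_*Y_\e-\Phi_\e^*Z_\e\big)=\delta\big((E_\e^{-1})_*F_\e^*\alpha_\e\big).\]
Now (D2) gives $\Psi_\e=\tau_\e\cdot\Phi|_{U'}$, which is \eqref{eq:trivial}.
\end{proof}

\section{Stability of morphisms}\label{sec:stability}

\begin{proposition}\label{prop:stable}
In Theorem \ref{thm:main}, condition \textup{(ii)} implies \textup{(i)}, for every choice of $U$.
\end{proposition}

\begin{proof}
Otherwise there are morphisms $\Psi_n:\H|_U\to\G$ converging to $\Phi|_U$, none equivalent to $\Phi$. Apply Corollary \ref{cor:curves}(b) to $\H|_U$ and a relatively compact full open subset of $U$. The resulting deformation is trivial up to automorphisms, so some $\Psi_n$ is equivalent to $\Phi$. This is a contradiction.
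\end{proof}

It remains to prove that (i) implies (iv). As in \cite{MaV}, the idea is that a stable map is equivalent to a generic member of a large family. We first construct one family that works for all sets of $r$ orbits at once.

\begin{lemma}\label{lem:family}
Let $\H$ be cocompact, let $U$ be a relatively compact full open set, and let $r,k\geq1$. There is a smooth family $\Phi_z:\H|_U\to\G$, with $z$ in a ball $B\subset\R^d$ and $\Phi_0=\Phi|_U$, such that
\[\Theta(\Phi_z)=\sum_{i=1}^d\R\,\partial_{z_i}\Phi_z+I_{S'}^k\Theta(\Phi_z)\]
for all $z\in B$ and all sets $S'$ of $r$ orbits.
\end{lemma}

\begin{proof}
Take $\sigma$ and $X_1,\dots,X_n$ from Proposition \ref{prop:finite}, with $C=N/\H$. Let $\mathcal P$ be the space of polynomials of degree less than $rk$ on $\R^m$. We use an interpolation of Kergin type \cite{Ke}. Let $y_1,\dots,y_{rk}$ list the points of $\sigma(S')$, each $k$ times. For $a\in C^\infty(\R^m)$ write
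\[a(u)=a(y_1)+\sum_b(u-y_1)_b\,a_b(u),\qquad a_b(u)=\int_0^1\partial_ba(y_1+\lambda(u-y_1))\,d\lambda .\]
Expand each $a_b$ in the same way at $y_2$, and continue up to $y_{rk}$. This defines a linear map $T_{S'}:C^\infty(\R^m)\to\mathcal P$ with $(a-T_{S'}a)\circ\sigma\in I_{S'}^k$. The norm of $T_{S'}a$ is at most a constant, independent of $S'$, times the $C^{rk}$ norm of $a$ on a fixed ball containing $\sigma(N)$.

By Corollary \ref{cor:curves}(a) there is a family with parameters $z_{\mu j}$, where $\mu$ runs over the monomials in $\mathcal P$, such that $\partial_{z_{\mu j}}\Phi_z|_{z=0}=\mu(\sigma)X_j$. Extend the $X_j$ to cocycles $\tilde X_j$ of $\tilde\Phi$. By Lemma \ref{lem:base} and Nakayama's lemma they generate $\tilde\Theta$.

Proposition \ref{prop:finite} gives finitely many generators of $\Theta(\tilde\Phi)$ over a closed ball. Over a smaller ball each of them is a combination of the $\tilde X_j$. Since the restriction maps are onto, the $\tilde X_j$ generate $\Theta(\Phi_z)$ for all small $z$. Hence the map
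\[\mathcal P^n\to\Theta(\Phi_z)/I_{S'}^k\Theta(\Phi_z),\qquad(p_j)\mapsto\sum p_j(\sigma)\tilde X_j,\]
is onto. By Lemma \ref{lem:base} again, for small $z$ we have, in cohomology,
\[\partial_{z_{\mu j}}\Phi_z=\mu(\sigma)\tilde X_j+\sum_ic^i_{\mu j}(\sigma,z)\tilde X_i,\qquad c^i_{\mu j}(\cdot,0)=0 .\]
So $\partial_{z_{\mu j}}\Phi_z$ is the image of the vector $\big(\mu\,\delta_{ij}+T_{S'}c^i_{\mu j}(\cdot,z)\big)_i\in\mathcal P^n$. These vectors form the standard basis at $z=0$. They remain a basis for small $z$, uniformly in $S'$.
\end{proof}

Next we parametrize the jets of automorphisms. Let $K\ltimes V$ be a slice of a proper groupoid $\H$. A \emph{chart} is a germ at $0$ of a morphism $h:K\ltimes V\to\H$ that is a Morita map onto the restriction of $\H$ to an open saturated set. We use the same letter for its base map. The restriction of a stack automorphism to the slice is represented by a chart, since the corresponding principal bundle has a section near $0$.

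\begin{lemma}\label{lem:charts}
For $l\geq1$ there are countably many smooth families of charts, parametrized by manifolds, with the following property. Every chart is isomorphic to one that agrees with a member of a family on $K\times\{0\}$ and in the $l$-jet of its base map at $0$.

Near $0$, the velocity of a smooth family of charts has base field $\dot h=Y_0\circ h+\rho\alpha$, where $Y$ is a multiplicative vector field on $\H$. One can take $Y$ supported over any given neighbourhood of the orbit of $h(0)$ in $N/\H$.
\end{lemma}

\begin{proof}
Consider the orbits whose isotropy group and normal representation are isomorphic to those of the given slice. Cover them by the saturations of countably many slices $K\ltimes V'$ centred at such orbits. Using a local section of the submersion $s:t^{-1}(V')\to N$ as a gauge map, we can make a given chart take values in some $K\ltimes V'$. It then has the form $(\kappa,v)\mapsto(c(\kappa,v),h(v))$.

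The maps $c(\kappa,\e v)$ form a deformation of morphisms $K\ltimes V\to K$. By (D2), after shrinking $V$ and applying a gauge map, $c(\kappa,v)=\iota(\kappa)$ for an endomorphism $\iota$ of $K$. It is injective, and an injective endomorphism of a compact Lie group is an automorphism. Since $\operatorname{Out}(K)$ is countable, a constant gauge map puts $\iota$ in a fixed countable set. Now $h$ is an $\iota$-equivariant local diffeomorphism, and so is its Taylor polynomial of degree $l$. The $\iota$-equivariant polynomials of degree at most $l$, with value in $V'$ and invertible derivative at $0$, form an open subset of a finite dimensional vector space. These are the required families.

The velocity of a family is a cocycle of $h$. By (D1) it is cohomologous to $h^*Y$, with $Y$ defined over a saturated neighbourhood of $h(0)$. Multiply $Y$ by an invariant cut-off function.
\end{proof}

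\begin{lemma}\label{lem:target}
Let $V_1,\dots,V_r$ be slices of $\H$, let $l\geq1$, and let $J=\prod_iJ_0^l(V_i,M)$ be the manifold of $r$-tuples of $l$-jets at the origins. In situations \textup{(P)} and \textup{(F)} there are countably many smooth maps $\omega$ from manifolds to $J$ such that:
\begin{enumerate}[\upshape(a)]
\item for every allowed automorphism $b$, the germs $b\circ\Phi|_{V_i}$ are represented by morphisms whose base jets form a point in the image of some $\omega$;
\item every vector in the image of $d\omega$ at a point $(j^l\psi_i)_i$ has the form $\big(j^l(Z_0\circ\psi_i+\rho\beta_i)\big)_i$, with $Z\in\fa$ and $\beta_i\in\Gamma(\psi_i^*A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (P), choose a slice $W_y$ at each orbit $y$ of $\G$ that contains the image of one of the origins. The germ of $\Phi|_{V_i}$ is isomorphic to a morphism $f_i$ into the corresponding slice $W_{y(i)}$, with $f_i(0)=0$. Let charts $g_y$ on the $W_y$ run through the families of Lemma \ref{lem:charts} for $\G$, subject to the open condition that the points $g_y(0)$ lie in distinct orbits. Put $\omega((g_y)_y)=(j^l(g_{y(i)}\circ f_i))_i$. Both claims follow from that lemma; for (b), add fields with disjoint supports.

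In (F), prolong the base fields of $\fa$ to $J$, and let $\omega$ be the inclusion of the orbit of $(j^l\phi|_{V_i})_i$ under their flows. By the orbit theorem \cite{Su}, this orbit is a connected immersed submanifold, hence second countable. Its tangent spaces are spanned by the push-forwards of the prolonged fields under compositions of their flows. This gives (b), by Definition \ref{def:finite}. The prolongation of a time-dependent field in $\fa$ is tangent to all the orbits, so its flow preserves them. This gives (a).
\end{proof}

\begin{lemma}\label{lem:sard}
Let $\mathcal Z$ be the subset of a manifold $\Omega$ on which two smooth maps to another manifold agree, and let $\mathrm{pr}:\Omega\to\R^d$ be smooth. For almost every $z$, at every point of $\mathcal Z$ over $z$ the differential of $\mathrm{pr}$ maps the solution space of the linearized equation onto $\R^d$.
\end{lemma}

\begin{proof}
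For $p\in\mathcal Z$ let $T_p$ be the common kernel of the differentials at $p$ of the smooth germs vanishing on $\mathcal Z$. It is contained in the solution space. If $\dim T_p=e$, then a neighbourhood of $p$ in $\mathcal Z$ lies in a submanifold $\Omega'$ of dimension $e$. At every $p'$ in this neighbourhood with $\dim T_{p'}=e$ we have $T_{p'}=T_{p'}\Omega'$. For each $e$, countably many such neighbourhoods cover the points with $\dim T_p=e$. Apply Sard's theorem to the maps $\mathrm{pr}|_{\Omega'}$.
\end{proof}

\begin{theorem}\label{thm:converse}
In Theorem \ref{thm:main}, condition \textup{(i)} implies \textup{(iv)}.
\end{theorem}

\begin{proof}
Fix $k$ and a set $S$ of $r$ orbits, with slices $K_i\ltimes V_i$. Choose $l$ as in Lemma \ref{lem:local}(b) for all the morphisms $\Phi|_{V_i}$. Let $U$ be as in the definition of stability, and take the family $\Phi_z$, $z\in B$, of Lemma \ref{lem:family}. We may take the slices in $U$, and we replace $\H$ by $\H|_U$. After shrinking $B$, every $\Phi_z$ is equivalent to $\Phi$.

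Choose a family of charts $h_i$ on each $V_i$ from Lemma \ref{lem:charts}, and a map $\omega$ from Lemma \ref{lem:target}. Consider the equations
\begin{equation}\label{eq:jets}
j^l(s\circ\tau_i)=\omega(p)_i,\qquad j^l(t\circ\tau_i)=j^l(\phi_z\circ h_i),\qquad i=1,\dots,r .
\end{equation}
The unknowns are $z\in B$, the point $p$, the parameters of the $h_i$, and the jets $j^l\tau_i\in J^l_0(V_i,\G)$. There are countably many such systems. Fix $z\in B$ for which the conclusion of Lemma \ref{lem:sard} holds for all of them.

We have $\Phi_z\circ a=b\circ\Phi$ for some $a$ and some allowed $b$. Put $S'=a(S)$. Represent the germs of $a$ on the $V_i$ as in Lemma \ref{lem:charts}, and those of $b\circ\Phi$ as in Lemma \ref{lem:target}(a). The resulting representatives of $b\circ\Phi$ and $\Phi_z\circ a$ differ by gauge maps $\tau_i$. Taking jets gives a solution of one of the systems \eqref{eq:jets} over $z$. For this solution the orbits of the points $h_i(0)$ form the set $S'$. Moreover the representation $\nu$ of $K_i$ attached to $\Phi_z\circ h_i$ is isomorphic to the one attached to $\Phi|_{V_i}$, since $b$ preserves normal representations.

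Let $X$ be the derivative of $\Phi_z$ in a direction $\dot z\in\R^d$. By the choice of $z$, the linearization of \eqref{eq:jets} has a solution with this $\dot z$. So there are vector fields $\dot\tau_i$ along the $\tau_i$ such that
\begin{align*}
ds\,\dot\tau_i&\equiv Z_0\circ s\circ\tau_i+\rho\beta_i,\\
dt\,\dot\tau_i&\equiv X_0\circ h_i+d\phi_z(Y_0\circ h_i+\rho\alpha_i),
\end{align*}
where $\equiv$ means equality of $l$-jets at $0$. Here $Z\in\fa$, and $Y$ is a multiplicative vector field on $\H$. One field $Y$ serves for all $i$, because the orbits in $S'$ are distinct.

By the first equation, $\dot\tau_i-Z\circ\tau_i-l_{\tau_i}\,di\,\beta_i$ has the $l$-jet of a field tangent to the $s$-fibres, say $r_{\tau_i}\gamma_i$. Applying $dt$ gives $dt\,\dot\tau_i\equiv Z_0\circ t\circ\tau_i+\rho\gamma_i$. Compare this with the second equation, using $d\phi_z\circ\rho=\rho\circ d\Phi_z$. The cocycle
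\[X'=X+(\Phi_z)_*Y-\Phi_z^*Z\]
then satisfies $X'_0\circ h_i\equiv\rho\gamma_i'$ for a section $\gamma_i'$ of $(\phi_z\circ h_i)^*A$. Thus the base field of $h_i^*X'-\delta\gamma_i'$ has zero $l$-jet.

By Lemma \ref{lem:local}(b) and (D1), the class of $X'$ lies in $I_{S'}^k\Theta(\Phi_z)$ near each orbit of $S'$. An invariant function vanishing near $S'$ lies in every power of $I_{S'}$. So a partition of unity shows that $X'\in I_{S'}^k\Theta(\Phi_z)$. Since $\dot z$ was arbitrary, Lemma \ref{lem:family} gives
\[\Theta(\Phi_z)=(\Phi_z)_*\Theta(\H)+\Phi_z^*\fa+I_{S'}^k\Theta(\Phi_z).\]
The automorphism $b$ preserves the image of $\fa$ in $\Theta(\G)$. By (D1), transporting this equality by $a$ and $b$ gives (iv) for $\Phi$, $S$ and $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (iii) implies (iv). The other implications are Theorem \ref{thm:trivial}, Proposition \ref{prop:stable} and Theorem \ref{thm:converse}. The last assertion was proved in Section \ref{sec:background}.
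\end{proof}

\section{Simultaneous deformations and examples}\label{sec:examples}

For compact groupoids no generalized maps are needed. Recall that a deformation of a Lie groupoid is \emph{strict} if the underlying manifolds do not vary.

\begin{corollary}
For a morphism $\Phi:\H\to\G$ of compact Lie groupoids the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $H^2_{def}(\H,\Phi,\G)=0$.
\item Every simultaneous deformation $(\H_\e,\Phi_\e,\G_\e)$ with $\H_\e$ and $\G_\e$ strict is trivial, in the sense of \cite{Ca}.
\item Every morphism sufficiently $C^\infty$-close to $\Phi$ equals $E\circ(\tau\cdot\Phi)\circ F^{-1}$, for a gauge map $\tau$ and Lie groupoid automorphisms $E$ and $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
Strict deformations of compact groupoids are trivial \cite{CMS}. So in (b) we may assume that $\H_\e$ and $\G_\e$ are constant. Then (a) implies (b) by the proof of Theorem \ref{thm:trivial}, with $U'=N$ and $O=M$. Corollary \ref{cor:curves}(b), with $U=N$, shows that (b) implies (c). Finally, (c) implies (a) by Theorem \ref{thm:main}.
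\end{proof}

A morphism to the unit groupoid $\R\tto\R$ is an invariant function $f$. It is \emph{Morse}, in the sense of Ortiz and Valencia \cite{OV}, if the normal Hessian at each critical orbit is nondegenerate.

\begin{corollary}
An invariant function on a cocompact groupoid is stable, in situation \textup{(P)}, if and only if it is Morse and distinct critical orbits have distinct values.
\end{corollary}

\begin{proof}
Condition (iii) says that every invariant function has the form $Y_0f+\beta\circ f$. On a slice $K\ltimes V$, averaging shows that the germs $Y_0f$ are the germs $\xi f$ with $\xi$ an invariant vector field. At a regular orbit these are all the invariant germs. At a nondegenerate critical orbit they are all the invariant germs vanishing at $0$, since the partial derivatives of $f$ generate $\fm_0$. Hence the stated condition implies (iv).

Conversely, assume (iii). The functions $Y_0f$ vanish on the critical orbits, so $f$ separates them. Let $B$ be the Hessian on a slice at a critical orbit. Expressing the invariant linear functions as $\xi f+\beta\circ f$ shows that $B:V^K\to(V^*)^K$ is onto, hence bijective. Now write $|v|^2=\xi f+\beta\circ f$ near $0$. The linear terms give $\xi(0)=0$, and the quadratic terms give
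\[|v|^2=B(d\xi(0)v,v)+\tfrac12\beta'(f(0))B(v,v).\]
So $B$ has no kernel.
\end{proof}

\begin{examples}
Infinitesimal stability does not imply stability for arbitrary groupoids.
\begin{enumerate}
\item Let $\H$ be the discrete group $\bigoplus_{\mathbb N}\Z_2$ and let $\G=\Z_2$. All deformation cochains vanish. The trivial morphism is the limit of the coordinate projections, and none of them is equivalent to it. So properness of the domain cannot be dropped.
\item Give $\mathbb Q$ the discrete topology. Let $\G$ be the \'etale groupoid over $\R\times\mathbb Q$ with one arrow from $(x,q)$ to $(x,q')$ whenever $q=q'$ or $x\notin\{q,q'\}$. Its orbit space is the line with every rational point doubled. Let $\H$ be a point, mapped to an irrational point. Since $\partial_x$ is multiplicative, $\Phi^*:\Theta(\G)\to\Theta(\Phi)$ is onto. But no homeomorphism of the orbit space takes an irrational point to a doubled one. So properness of $\G$ cannot be dropped in (P).
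\end{enumerate}
\end{examples}

\section{Topological stability}\label{sec:density}

We prove Theorem \ref{thm:density}. Write points of $S^3$ as $(w,v)\in\R^2\times\R^2$, with involution $(w,v)\mapsto(w,-v)$ and fixed circle $C=\{v=0\}$. Near $C$ we use coordinates $(\theta,v)$, where $\theta$ is the angle of $w$. A smooth map $f:S^3\to\R^3$ that is odd in $v$ defines a morphism of action groupoids, and these morphisms form an open set. Two such maps are \emph{topologically equivalent} if the induced maps of orbit spaces differ by homeomorphisms of $S^3/\Z_2$ and $\R^3/\Z_2$. A map is \emph{topologically stable} if it is an interior point of its class.

Let $\mathcal U$ be the set of odd maps $f$ with the following properties.
\begin{enumerate}
\item $f^{-1}(0)=C$.
\item The image of $\partial_vf(\theta,0)$ is the plane $\{(a,\langle\gamma(\theta),a\rangle):a\in\R^2\}$, where $\gamma=\gamma_f:C\to\R^2$ is an embedding.
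\item Some line crosses $\gamma$ transversally at seven points or more.
\end{enumerate}
This set is open. It contains $f(w,v)=(v,\langle\gamma(w),v\rangle)$ whenever $\gamma:\R^2\to\R^2$ extends an embedding of the circle satisfying (3).

For $f\in\mathcal U$ write $\partial_vf(\theta,0)v=(B_\theta v,\langle\gamma(\theta),B_\theta v\rangle)$, with $B_\theta$ invertible. Every curve $\hat\gamma$ close to $\gamma$ comes from an odd map close to $f$. Indeed, it suffices to add $\langle\hat\gamma(\theta)-\gamma(\theta),B_\theta v\rangle$, multiplied by a cut-off function of $|v|^2$, to the last component of $f$.

Let $R_f\subset C^3$ be the set of limits of triples of points of $(S^3\setminus C)/\Z_2$ with a common image in $\R^3/\Z_2$. The origin is the only point where $\R^3/\Z_2$ is not a manifold. So a topological equivalence between $\hat f,f\in\mathcal U$ restricts to a homeomorphism $\eta$ of $C$ that takes $R_{\hat f}$ onto $R_f$.

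\begin{lemma}\label{lem:collinear}
If $(\theta_1,\theta_2,\theta_3)\in R_f$, then the points $\gamma(\theta_i)$ are collinear. Conversely, if a line crosses $\gamma$ transversally at the three points $\gamma(\theta_i)$, then $(\theta_1,\theta_2,\theta_3)\in R_f$.
\end{lemma}

\begin{proof}
Lift the approximating triples to $S^3$ so that the three points have a common image $y_n\neq0$. Since $f(\theta,v)=\partial_vf(\theta,0)v+O(|v|^2)$, an accumulation point $(a,c)$ of $y_n/|y_n|$ lies in the three planes of (2). So $a\neq0$ and $\langle\gamma(\theta_i),a\rangle=c$ for all $i$.

Conversely, let the line be $\{p:\langle p,a\rangle=c\}$. The map $(\theta,v,\e)\mapsto f(\theta,\e v)/\e$ extends smoothly to $\e=0$. There, in the coordinates $\theta$ and $a'=B_\theta v$, it is $(a',\langle\gamma(\theta),a'\rangle)$. Its Jacobian at $(\theta_i,a)$ is $\pm\langle\gamma'(\theta_i),a\rangle\neq0$. By the implicit function theorem, $\e(a,c)$ has preimages under $f$ that tend to each $\theta_i$ as $\e\to0$.
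\end{proof}

Call a tuple $(\theta_1,\dots,\theta_7)$ of distinct points \emph{good} if a line crosses $\gamma$ transversally at all the $\gamma(\theta_i)$. Let $x_i$ be affine coordinates of these points on the line. For $j\geq3$, central projection from $\gamma(\theta_j)$ defines a germ of diffeomorphism $p_j:(C,\theta_1)\to(C,\theta_2)$. If the signed distance to the line is used as a coordinate, its derivative is $(x_j-x_2)/(x_j-x_1)$. So for $j\geq4$ the germ $g_j=p_3^{-1}p_j$ fixes $\theta_1$ with multiplier
\[\lambda_j=\frac{(x_j-x_2)(x_3-x_1)}{(x_j-x_1)(x_3-x_2)}\notin\{0,1\}.\]
Call the tuple \emph{contracting} if $0<\lambda_j<1$ for $j=4,\dots,7$. This holds if $x_1<x_2<x_4<\dots<x_7<x_3$. The \emph{modulus} of a contracting tuple is
\[\mu=\Big(\frac{\log\lambda_5}{\log\lambda_4},\frac{\log\lambda_6}{\log\lambda_4},\frac{\log\lambda_7}{\log\lambda_4}\Big)\in\R^3 .\]

\begin{lemma}\label{lem:modulus}
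Let $\eta$ come from a topological equivalence between $\hat f$ and $f$. If $\eta$ takes a contracting tuple for $\hat f$ to a good tuple for $f$, then the latter is contracting and has the same modulus.
\end{lemma}

\begin{proof}
For $\theta$ near $\hat\theta_1$, Lemma \ref{lem:collinear} shows that $(\theta,\hat p_j\theta,\hat\theta_j)\in R_{\hat f}$, and then that its image under $\eta$ is a collinear triple. Hence $\eta\hat p_j=p_j\eta$, and $\eta$ conjugates $\hat g_j$ to $g_j$. So $g_j$ preserves orientation and has an attracting fixed point. As $\lambda_j\neq0,1$, we get $0<\lambda_j<1$.

For $\theta\neq\theta_1$ near $\theta_1$, the distance from $g_j^n\theta$ to $\theta_1$ is $\lambda_j^{n+o(n)}$. Let $a,b$ be positive integers. If $\log\lambda_j/\log\lambda_4>b/a$, then $g_j^{an}\theta$ lies between $\theta_1$ and $g_4^{bn}\theta$ for all large $n$. If the opposite strict inequality holds, the two iterates are in the opposite order. Since $\eta$ preserves this order, it preserves the ratio.
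\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Suppose that a topological class contains a nonempty open set $\mathcal V\subset\mathcal U$. Choose $f\in\mathcal V$ with $\gamma=\gamma_f$ real analytic, so that $\gamma$ contains no segment. The good tuples for $f$ are locally parametrized by their lines, that is, by two parameters. So the set $\Sigma\subset\R^3$ of moduli of contracting tuples for $f$ has measure zero.

Take a contracting tuple, on a line $\ell_0$. For small $z\in\R^3$ let $\gamma_z$ be obtained from $\gamma$ by translating short arcs around the fifth, sixth and seventh points along $\ell_0$, by the three components of $z$. Realize these curves by maps $f_z\in\mathcal V$. For $z$ small and $\ell$ in a neighbourhood $\Omega$ of $\ell_0$ in the space of lines, we obtain a contracting tuple $\theta(z,\ell)$ for $f_z$, with modulus $\mu(z,\ell)$. The matrix $\partial\mu/\partial z$ is diagonal and invertible at $(0,\ell_0)$, so we may assume that it is invertible throughout. Let $D\subset\Omega$ be countable and dense. For each $\ell\in D$, the set of $z$ with $\mu(z,\ell)\in\Sigma$ has measure zero. We can therefore fix $z$ such that
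\begin{equation}\label{eq:avoid}
\mu(z,\ell)\notin\Sigma\qquad\text{for all }\ell\in D .
\end{equation}

Let $\eta$ come from a topological equivalence between $f_z$ and $f$. By Lemma \ref{lem:collinear}, the seven distinct points $\gamma(\eta\theta_i(z,\ell))$ are collinear for every $\ell\in\Omega$. The map $\ell\mapsto(\eta\theta_1(z,\ell),\eta\theta_2(z,\ell))$ is a homeomorphism of $\Omega$ onto an open set of pairs of distinct points of $C$.

We claim that the pairs whose joining line is nowhere tangent to $\gamma$ form an open dense set. Since $\gamma$ contains no segment, the pairs whose line is transverse to $\gamma$ at both points form an open dense set. On that set the map to the space of lines is a local diffeomorphism, and the tangent lines of $\gamma$ form a closed set of measure zero. This proves the claim.

Hence $\eta\theta(z,\ell)$ is a good tuple for $f$ for some $\ell\in D$. By Lemma \ref{lem:modulus} we have $\mu(z,\ell)\in\Sigma$, which contradicts \eqref{eq:avoid}.
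\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} I. Androulidakis and G. Skandalis, The holonomy groupoid of a singular foliation, \emph{J. Reine Angew. Math.} 626 (2009), 1--37.

\bibitem{Bi} E. Bierstone, Generic equivariant maps, in \emph{Real and Complex Singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977, 127--161.

\bibitem{Ca} C. C. C\'ardenas, Deformations of Lie groupoid morphisms, arXiv preprint, December 2023.

\bibitem{CM} M. Crainic and J. N. Mestre, Orbispaces as differentiable stratified spaces, \emph{Lett. Math. Phys.} 108 (2018), 805--859.

\bibitem{CMS} M. Crainic, J. N. Mestre and I. Struchiner, Deformations of Lie groupoids, \emph{Int. Math. Res. Not.} (2020), 7662--7746.

\bibitem{CS} M. Crainic and I. Struchiner, On the linearization theorem for proper Lie groupoids, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013), 723--746.

\bibitem{Da} J. Damon, The unfolding and determinacy theorems for subgroups of $\mathcal A$ and $\mathcal K$, \emph{Mem. Amer. Math. Soc.} 50 (1984), no. 306.

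\bibitem{dHO} M. del Hoyo and C. Ortiz, Morita equivalences of vector bundles, \emph{Int. Math. Res. Not.} (2020), 4395--4432.

\bibitem{DJ} J.-P. Dufour and P. Jean, Rigidity of webs and families of hypersurfaces, in \emph{Singularities and Dynamical Systems (Ir\'aklion, 1983)}, North-Holland, 1985, 271--283.

\bibitem{GWPL} C. G. Gibson, K. Wirthm\"uller, A. A. du Plessis and E. J. N. Looijenga, \emph{Topological Stability of Smooth Mappings}, Lecture Notes in Math. 552, Springer, 1976.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem{GKR} K. Grove, H. Karcher and E. A. Ruh, Jacobi fields and Finsler metrics on compact Lie groups with an application to differentiable pinching problems, \emph{Math. Ann.} 211 (1974), 7--21.

\bibitem{Ke} P. Kergin, A natural interpolation of $C^K$ functions, \emph{J. Approx. Theory} 29 (1980), 278--293.

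\bibitem{KM} A. Kriegl and P. W. Michor, \emph{The Convenient Setting of Global Analysis}, Amer. Math. Soc., 1997.

\bibitem{MaII} J. N. Mather, Stability of $C^\infty$ mappings II: Infinitesimal stability implies stability, \emph{Ann. of Math.} 89 (1969), 254--291.

\bibitem{MaV} J. N. Mather, Stability of $C^\infty$ mappings V: Transversality, \emph{Adv. Math.} 4 (1970), 301--336.

\bibitem{MaVI} J. N. Mather, Stability of $C^\infty$ mappings VI: The nice dimensions, in Lecture Notes in Math. 192, Springer, 1971, 207--253.

\bibitem{Mo} P. Molino, \emph{Riemannian Foliations}, Birkh\"auser, 1988.

\bibitem{Na} I. Nakai, On topological types of polynomial mappings, \emph{Topology} 23 (1984), 45--66.

\bibitem{OV} C. Ortiz and F. Valencia, Morse theory on Lie groupoids, arXiv:2207.07594.

\bibitem{Pa} J. Palis, A differentiable invariant of topological conjugacies and moduli of stability, \emph{Ast\'erisque} 51 (1978), 335--346.

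\bibitem{Po} V. Po\'enaru, \emph{Singularit\'es $C^\infty$ en pr\'esence de sym\'etrie}, Lecture Notes in Math. 510, Springer, 1976.

\bibitem{Sc} G. W. Schwarz, Smooth functions invariant under the action of a compact Lie group, \emph{Topology} 14 (1975), 63--68.

\bibitem{Su} H. J. Sussmann, Orbits of families of vector fields and integrability of distributions, \emph{Trans. Amer. Math. Soc.} 180 (1973), 171--188.

\bibitem{Th} R. Thom, La stabilit\'e topologique des applications polynomiales, \emph{Enseign. Math.} 8 (1962), 24--33.

\bibitem{Wa} C. T. C. Wall, Equivariant jets, \emph{Math. Ann.} 272 (1985), 41--65.

\bibitem{Zu} N. T. Zung, Proper groupoids and momentum maps: linearization, affinity, and convexity, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 39 (2006), 841--869.

\end{thebibliography}

\end{document}
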